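\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb{F}}}
\def\E{{\mathbb{E}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\wt{{\mathrm{wt}}}
\def\mult{{\mathrm{mult}}}
\def\vol{{\mathrm{vol}}}

\begin{document}

\title{Furstenberg sets in finite fields: The sharp exponent and the dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\F_q^n$ is $(k,m)$-Furstenberg if it has $m$ points on some $k$-flat in every direction. The general lower bounds for such sets, beginning with that of Ellenberg and Erman, have the form $C_{n,k}m^{n/k}$. We prove the bound
$$\frac me\left(\frac{qm}{q+m-1}\right)^{n-k}$$
for all values of the parameters. For $m\le q$ this raises the exponent of $m$ from $n/k$ to $n-k+1$. For infinitely many pairs $(q,m)$ the bound is attained up to an absolute constant, for all $n$ and $k$ at once. We also study a fixed field in growing dimension. We show that the bound has the right exponential rate, asymptotically in $q$, for Kakeya sets of rank at least two. Over $\F_2$ we find the minimum size up to a factor $O(n^2)$ for every $k$ and $m$. Over $\F_3$ we construct Kakeya sets of size $12^{n/4+o(n)}$, which is exponentially smaller than the missing digit construction.
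\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $k,n,m$ are integers with $1\le k<n$ and $1\le m\le q^k$. A {\em $k$-flat} is a translate of a $k$-dimensional linear subspace of $\F_q^n$, and that subspace is its {\em direction}. We call a flat {\em $(S,m)$-rich} if at least $m$ of its points lie in $S$.

\begin{define}[Furstenberg Sets]
A set $S\subseteq\F_q^n$ is {\em $(k,m)$-Furstenberg} if there is an $(S,m)$-rich $k$-flat in every direction. The least size of such a set is denoted $K(q,n,k,m)$.
\end{define}

The case $k=1$, $m=q$ is Wolff's finite field Kakeya problem \cite{Wol99}, which was solved by Dvir \cite{Dvi09}. The method of multiplicities \cite{SS08,DKSS13} gives $K(q,n,1,m)\ge(m/2)^n$. For $m=q$, Bukh and Chao \cite{BC21} refined this to $q^n(2-1/q)^{1-n}$, which is asymptotically sharp as $q\to\infty$.

For general $k$, Ellenberg and Erman \cite{EE16} proved that $K(q,n,k,m)\ge C_{n,k}m^{n/k}$. Dhar, Dvir and Lund improved the constant in \cite{DDL24}, and brought it to $2^{-n}$ in \cite{DDL21}. The latter paper also shows that for $k\ge2$ the answer is close to $mq^{n-k}$ once $m/q$ is exponentially large in $n-k$. Dhar and Dvir \cite{DD22} removed the exponential dependence in closely related statements about linear hashing.

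Our main result is a single bound which covers all of these ranges.

\begin{thm}[Furstenberg Set Bound]\label{thm:main}
Every $(k,m)$-Furstenberg set $S\subseteq\F_q^n$ has
$$|S|\ge\frac me\left(\frac{qm}{q+m-1}\right)^{n-k}.$$
In particular, $|S|\ge\frac2e(m/2)^{n-k+1}$ when $m\le q$.
\end{thm}

The exponent $n-k+1$ is larger than $n/k$ whenever $1<k<n-1$. For example, when $k=n/2$ it is $n/2+1$ instead of $2$. The approach of \cite{EE16,DDL24} cannot give such an improvement, because it applies to the wider class of Furstenberg algebras, where $n/k$ is optimal. For sets, no bound valid over all fields can beat Theorem \ref{thm:main} by more than a constant factor throughout its range.

\begin{thm}[Sharpness]\label{thm:subfield}
Suppose $\F_r$ is a proper subfield of $\F_q$, and let $m=(q-1)/(r-1)$. Then for all $n$ and $k$,
$$K(q,n,k,m)\le 2m\left(\frac{qm}{q+m-1}\right)^{n-k}.$$
\end{thm}

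Prime fields have no such examples, and there one expects more \cite{Zha15}. Sharp exponents for lines over prime fields were recently found in the plane \cite{Lew26,MX26} and in three dimensions \cite{PSTX26}. The next statement, whose proof is short, shows that for $m\le q$ lines are the only case to consider, over any field.

\begin{thm}[Reduction to Lines]\label{thm:lines}
If $m\le q$ then
$$\frac{K(q,n-k+1,1,\lceil m/3\rceil)}{\lceil2n^2\ln q\rceil}\le K(q,n,k,m)\le K(q,n-k+1,1,m).$$
\end{thm}

We turn to the dependence on the dimension. Kopparty, Lev, Saraf and Sudan \cite{KLSS11} studied {\em Kakeya sets of rank $k$}, that is, the case $m=q^k$. For fixed $q$ and $k$ they placed the limit of $K(q,n,k,m)^{1/n}$ between $q/(1+(q-1)/m)$ and $qe^{-(\ln q)/m}$, with better constructions for $k=1$, and they raised the problem of finding this limit. For $k\ge2$ we show that their lower bound is asymptotically correct, including the constant in the exponent.

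\begin{thm}[Growth Rate for Higher Rank]\label{thm:ovoid}
Fix $q$, $k\ge2$ and a multiple $m$ of $q^2$. As $n\to\infty$,
$$qe^{-(q-1)/m}-o(1)\le K(q,n,k,m)^{1/n}\le qe^{-(q-1-\ln q)/m}+o(1).$$
\end{thm}

Over $\F_2$ the rate can be found exactly, with an estimate that is uniform in all parameters.

\begin{thm}[Binary Furstenberg Bound]\label{thm:binary}
For all $n$, $k$ and $m$,
$$\frac1e\le\frac{K(2,n,k,m)}{m\,2^{(1-1/m)(n-k)}}\le6n^2.$$
\end{thm}

Our last result concerns lines in $\F_3^n$, which are the three-term arithmetic progressions. The missing digit construction of \cite{KLSS11} gives Kakeya sets of size $(3/2^{2/3})^{n+o(n)}$, where $3/2^{2/3}=1.889\ldots$. This turns out not to be optimal.

\begin{thm}[Ternary Kakeya Sets]\label{thm:ternary}
There are subsets of $\F_3^n$ of size $O(n^{5/2}\,12^{n/4})$ that contain a line in every direction. Here $12^{1/4}=1.861\ldots$.
\end{thm}

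These results do not settle the case of lines. Over $\F_3$ a gap remains between Theorem \ref{thm:ternary} and the known lower bounds, such as the bound $3^{6n/11}=(1.820\ldots)^n$ that follows from \cite{KT99}. We do not determine $K(q,n,1,m)$ for general $m<q$, and we make no progress on the Euclidean Furstenberg problem.

\subsection{Relation to earlier proofs}

Theorem \ref{thm:main} comes from a moment inequality for the number of flats through a point, Theorem \ref{thm:moment}. For $k=1$ this is a dual form of the maximal inequality of Ellenberg, Oberlin and Tao \cite{EOT10}, with an explicit constant. For $k\ge2$ the exact constant is essential. Perfectly equidistributed flats would already give a moment of $q^{k-1}$, and the theorem says that the excess over this value is less than $1$.

To prove it we form one large determinant, a polynomial in the $k$ parameters of the flats, and count its zeros with multiplicity. Applying the multiplicity Schwartz-Zippel lemma to a determinant is an idea of \cite[Section 6]{DDL24}. Our matrix is an interpolation matrix, estimated in the manner of Bombieri and Pila \cite{BP89}. Treating the parameters separately from the other coordinates is in the spirit of \cite{BC21}, and \cite{KLSS11} is the earlier application of multiplicities to $k$-flats.

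The sets in Theorem \ref{thm:subfield} generalize the even characteristic construction in \cite{SS08}, and the case $q=r^2$ is close to an example in \cite{Zha15}. The upper bound in Theorem \ref{thm:binary} is the universal set construction \cite{ABS09,KLSS11}. Its lower bound is an entropy version of the usual Cauchy-Schwarz argument for cubes, and is related to the potential argument of \cite{JKZ25}. The use of Euclidean balls in Theorem \ref{thm:ternary} was suggested by the recent appearance of Gaussians in the sum-difference problem \cite{Gau26}. We combine it with linear hashing as in \cite{CW90}.

\subsection{Organization}

Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:det} we prove the moment inequality, and in Section \ref{sec:main} we deduce Theorem \ref{thm:main}. Section \ref{sec:constr} contains the constructions for Theorems \ref{thm:subfield} and \ref{thm:ovoid}. Sections \ref{sec:binary} and \ref{sec:ternary} treat $\F_2$ and $\F_3$, and Section \ref{sec:lines} gives the reduction to lines.

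\section{Preliminaries}\label{sec:prelim}

\subsection{Flats as graphs}

We write $d=n-k$ and identify $\F_q^n$ with $\F_q^k\times\F_q^d$. A $d\times k$ matrix $Y$ over $\F_q$ gives the direction $\{(t,Yt):t\in\F_q^k\}$, which we call a {\em graph direction}. The fraction of all directions that have this form is at least $\prod_{i\ge1}(1-q^{-i})>1/4$.

\begin{define}[Families of Flats]
A {\em family of flats} is a choice of a vector $X_Y\in\F_q^d$, and hence of a flat $\{(t,X_Y+Yt):t\in\F_q^k\}$, for each $Y\in\F_q^{d\times k}$. Its {\em density} $p(x)$ is the fraction of these flats that contain the point $x\in\F_q^n$.
\end{define}

We always have $\sum_xp(x)=q^k$. If $S$ is $(k,m)$-Furstenberg, then by choosing rich flats we get a family with
\begin{equation}\label{eq:rich}
\sum_{x\in S}p(x)\ge m.
\end{equation}
In constructions it is enough to handle a constant fraction of the directions. This is the random rotation trick, used for instance in \cite{EOT10,KLSS11}.

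\begin{lem}[Random rotations]\label{lem:rot}
If there are $(S,m)$-rich $k$-flats in at least a $\delta$ fraction of the directions, then $K(q,n,k,m)\le\lceil\delta^{-1}n^2\ln q\rceil\,|S|$.
\end{lem}
\begin{proof}
Take the union of the images of $S$ under $\lceil\delta^{-1}n^2\ln q\rceil$ independent uniform elements of $\mathrm{GL}_n(\F_q)$. A given direction has no rich flat with probability at most $q^{-n^2}$, and there are fewer than $q^{n^2}$ directions.
\end{proof}

\subsection{Method of multiplicities}

For $\alpha\in\Z_{\ge0}^d$ let $\wt(\alpha)=\sum_i\alpha_i$. The {\em Hasse derivatives} of a polynomial $f$ are defined by $f(z+h)=\sum_\alpha f^{(\alpha)}(z)h^\alpha$. The {\em multiplicity} $\mult(f,z)$ is the least weight of an $\alpha$ with $f^{(\alpha)}(z)\ne0$. Expanding $f(z+h+h')$ in two ways gives
\begin{equation}\label{eq:taylor}
f^{(\alpha)}(z+h)=\sum_{\gamma\ge\alpha}\binom\gamma\alpha h^{\gamma-\alpha}f^{(\gamma)}(z),
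\end{equation}
where $\gamma\ge\alpha$ is meant coordinatewise and $\binom\gamma\alpha=\prod_i\binom{\gamma_i}{\alpha_i}$.

\begin{lem}[Schwartz-Zippel with multiplicity \cite{DKSS13}]\label{lem:SZ}
If $W\in\F_q[t_1,\ldots,t_k]$ is non-zero, then
$$\sum_{t\in\F_q^k}\mult(W,t)\le q^{k-1}\deg W.$$
\end{lem}

Let $\sigma(j)$ be the least total weight of $j$ distinct points of $\Z_{\ge0}^d$. There are $(1+o(1))u^d/d!$ points of weight less than $u$, so the $j$th lightest point has weight $(1+o(1))(d!\,j)^{1/d}$. Summing over $j$, we find a constant $c_d>0$ such that
\begin{equation}\label{eq:sigma}
\sigma(j)=(c_d+o(1))\,j^{1+1/d}\qquad\text{as }j\to\infty.
\end{equation}

\section{The determinant of a family of flats}\label{sec:det}

The aim of this section is the following inequality. When $d=1$ it holds with equality for every family, as one sees by counting the intersections of pairs of hyperplanes.

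\begin{thm}[Moment Bound]\label{thm:moment}
The density of any family of flats satisfies
$$\sum_{x\in\F_q^n}p(x)^{1+1/d}\le q^{k-1}+1-\frac1q.$$
\end{thm}

Put $Q=q^k$, and let $N=Q^d$ be the number of flats. Fix an integer $l\ge2$, which will later tend to infinity, and define
$$A=\{\alpha\in\Z_{\ge0}^d:\wt(\alpha)<l\},\qquad B=\{Q\alpha+\gamma:\alpha\in A,\ \gamma\in\{0,\ldots,Q-1\}^d\}.$$
Write $a=|A|$. Then $|B|=Na$, and the total weight of $A$ is $\sigma(a)$.

Consider the square matrix with rows indexed by the pairs $(Y,\alpha)\in\F_q^{d\times k}\times A$ and columns indexed by $\beta\in B$. Its entry is the $\alpha$th Hasse derivative of the monomial $z^\beta$, evaluated along the flat with direction $Y$:
$$\binom\beta\alpha(X_Y+Yt)^{\beta-\alpha}.$$
This is understood to be zero unless $\beta\ge\alpha$. Let $W\in\F_q[t_1,\ldots,t_k]$ be the determinant of this matrix.

\begin{lem}[Degree]\label{lem:degree}
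The polynomial $W$ is non-zero, and its degree is
$$\Delta=N(Q-1)\left(\sigma(a)+\frac{ad}2\right).$$
\end{lem}
\begin{proof}
Each non-zero entry has degree at most $\wt(\beta)-\wt(\alpha)$. Hence every term of the determinant has degree at most
$$\sum_{\beta\in B}\wt(\beta)-N\sigma(a)=NQ\sigma(a)+\frac{Nad(Q-1)}2-N\sigma(a)=\Delta.$$
The homogeneous part of $W$ of degree $\Delta$ is the determinant $W_0$ of the matrix with entries $\binom\beta\alpha(Yt)^{\beta-\alpha}$. It is enough to show that $W_0\neq0$.

Let $\tau=(\tau_1,\ldots,\tau_k)$ be a basis of $\F_Q$ over $\F_q$. The map $Y\mapsto Y\tau$ is a bijection from $\F_q^{d\times k}$ to $\F_Q^d$. If $W_0(\tau)=0$, then a dependence between the columns gives a non-zero $f\in\F_Q[z_1,\ldots,z_d]$, with all exponents in $B$, that has multiplicity at least $l$ at every point of $\F_Q^d$.

Let $g_i=z_i^Q-z_i$. The set $B$ is closed under decreasing a coordinate. So the products $g^\alpha z^\gamma$, for $\alpha\in A$ and $\gamma\in\{0,\ldots,Q-1\}^d$, have all their exponents in $B$. Their leading monomials are distinct, so they form a basis for the polynomials with exponents in $B$. We can therefore write $f=\sum_{\alpha\in A}g^\alpha f_\alpha$, where each $f_\alpha$ has degree less than $Q$ in every variable.

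Let $j<l$ be the least weight of an $\alpha$ with $f_\alpha\ne0$. For $u\in\F_Q^d$ we have $g_i(u+h)=-h_i+h_i^Q$, so the part of $f(u+h)$ of degree $j$ in $h$ is
$$(-1)^j\sum_{\wt(\alpha)=j}f_\alpha(u)h^\alpha.$$
This must be zero for every $u$. Thus each $f_\alpha$ with $\wt(\alpha)=j$ vanishes on $\F_Q^d$ and is the zero polynomial, which contradicts the choice of $j$.
\end{proof}

Let $M(x)=Np(x)$ be the number of flats through $x$. Flats that meet force $W$ to vanish.

\begin{lem}[Multiplicity]\label{lem:mult}
For every $t\in\F_q^k$,
$$\mult(W,t)\ge\sum_{z\in\F_q^d}\sigma\big(aM(t,z)\big)-N\sigma(a).$$
\end{lem}
\begin{proof}
We expand $W(t+s)$ as a polynomial in $s=(s_1,\ldots,s_k)$. For $z\in\F_q^d$ and $\gamma\in\Z_{\ge0}^d$, let $v_{z,\gamma}\in\F_q^B$ be the constant vector whose $\beta$th coordinate is $\binom\beta\gamma z^{\beta-\gamma}$. Only finitely many of these vectors are non-zero. If $X_Y+Yt=z$, then by \eqref{eq:taylor} the row $(Y,\alpha)$, evaluated at $t+s$, equals
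$$\sum_{\gamma\ge\alpha}\binom\gamma\alpha(Ys)^{\gamma-\alpha}\,v_{z,\gamma}.$$

Now use linearity of the determinant in each row. A term of the resulting sum chooses one $\gamma$ for every row. It is homogeneous in $s$, and its degree is the total weight of the chosen $\gamma$'s minus $N\sigma(a)$. The term vanishes if two rows with the same $z$ choose the same $\gamma$. There are $aM(t,z)$ rows with a given $z$, so in a non-zero term their $\gamma$'s have total weight at least $\sigma(aM(t,z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Lemmas \ref{lem:SZ}, \ref{lem:degree} and \ref{lem:mult} give
$$\sum_{x\in\F_q^n}\sigma\big(aM(x)\big)-QN\sigma(a)\le\frac Qq\,N(Q-1)\left(\sigma(a)+\frac{ad}2\right).$$
Divide by $\sigma(a)$ and let $l\to\infty$. By \eqref{eq:sigma} we have $\sigma(aM)/\sigma(a)\to M^{1+1/d}$ and $a/\sigma(a)\to0$, so
$$\sum_xM(x)^{1+1/d}\le QN\left(1+\frac{Q-1}q\right).$$
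Since $N^{1+1/d}=QN$, this is the required bound.
\end{proof}

\section{Theorem \ref{thm:main} using the Moment Bound}\label{sec:main}

We will use the points outside $S$ as well as those inside it. Their contribution cancels the term $q^{k-1}$ in Theorem \ref{thm:moment}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a family of flats satisfying \eqref{eq:rich}. Put $u(x)=q^dp(x)$, $\mu=|S|/q^d$ and $Q=q^k$. Theorem \ref{thm:moment} says that
$$q^{-d}\sum_xu(x)^{1+1/d}\le Q+q-1.$$
For $u\ge0$ and $\lambda>0$, comparing the convex function $u^{1+1/d}$ with its tangent at $u=\lambda^d$ gives
$$d\,u^{1+1/d}\ge(d+1)\lambda u-\lambda^{d+1}.$$
Apply this with a value $\lambda\ge1$ at the points of $S$, and with the value $1$ at all other points. Summing over $x$ and using \eqref{eq:rich}, we get
$$d(Q+q-1)\ge(d+1)\big(Q+(\lambda-1)m\big)-\big(Q+(\lambda^{d+1}-1)\mu\big).$$
The terms containing $Q$ cancel. Writing $b=1+(q-1)/m$, we are left with
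$$\lambda^{d+1}\mu\ge(d+1)(\lambda-1)m-d(q-1)=m\big((d+1)\lambda-1-db\big).$$
Choose $\lambda=b\,(d+2)/(d+1)$. The right side becomes $m(2b-1)\ge mb$, and $\lambda^{d+1}\le e\,b^{d+1}$. Hence $\mu\ge m/(eb^d)$, that is,
$$|S|\ge\frac me\left(\frac qb\right)^d=\frac me\left(\frac{qm}{q+m-1}\right)^{n-k}.\qedhere$$
\end{proof}

\section{Theorems \ref{thm:subfield} and \ref{thm:ovoid} using subfields and quadrics}\label{sec:constr}

Every $k$-dimensional subspace of $\F_q^n$ contains a line of a fixed subspace of dimension $d+1$. A $(1,m)$-Furstenberg set inside that subspace is therefore $(k,m)$-Furstenberg in $\F_q^n$, and so
\begin{equation}\label{eq:embed}
K(q,n,k,m)\le K(q,d+1,1,m)\qquad\text{for }m\le q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:subfield}]
The set $T=\{u^{r-1}:u\in\F_q^*\}$ has $m$ elements. For $t=u^{r-1}$, the $\F_r$-linear map $y\mapsto ty-y^r$ on $\F_q$ has kernel $\F_ru$. Its image $I_t$ thus has $q/r$ elements. For $0\le i\le d$ let
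$$S_i=\{(0,\ldots,0,t,z_1,\ldots,z_i)\in\F_q^{d+1}:t\in T,\ z_1,\ldots,z_i\in I_t\}.$$
Every direction in $\F_q^{d+1}$ is spanned by a vector $(0,\ldots,0,1,y_1,\ldots,y_i)$ for some $i$. The line $t\mapsto(0,\ldots,0,t,ty_1-y_1^r,\ldots,ty_i-y_i^r)$ has this direction and has $m$ points in $S_i$. So $\bigcup_iS_i$ is $(1,m)$-Furstenberg, and its size is at most $m\sum_{i\le d}(q/r)^i\le2m(q/r)^d$. Since $q/r=qm/(q+m-1)$, the theorem follows from \eqref{eq:embed}.
\end{proof}

For higher rank we use the tangent planes of an elliptic quadric in $\F_q^3$. Each point of the quadric lies on only one of them.

\begin{proof}[Proof of Theorem \ref{thm:ovoid}]
The lower bound follows from Theorem \ref{thm:main} and the inequality $1+x\le e^x$.

For the upper bound let $\mathrm N(y)=y^{q+1}$ and $\mathrm{Tr}(y)=y+y^q$ be the norm and trace from $\F_{q^2}$ to $\F_q$. For uniform $y$, the norm is $0$ with probability $1/q^2$ and takes each other value with probability $(q+1)/q^2$. Its entropy is therefore $\ln q-D$, where
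$$q^2D=(q^2-1)\ln(1+1/q)-\ln q\ge q-1-\ln q.$$

Let $b=m/q^2$, and split the $d$ coordinates of $\F_q^d$ into blocks $J_1,\ldots,J_b$, each of size at least $\lfloor d/b\rfloor$. By the law of large numbers there are sets $G_i\subseteq\F_q^{J_i}$ of density at most $e^{-Dd/b+o(d)}$ that contain a vector of independent random norms with probability $1-o(1)$. Identify $\F_q^k$ with $\F_{q^2}\times\F_q^{k-2}$, choose distinct points $c_1,\ldots,c_b\in\F_q^{k-2}$, and put
$$S=\bigcup_{i=1}^b\left\{(t,c_i,z):t\in\F_{q^2},\ z\in\F_q^d,\ \big(z_j+\mathrm N(t)\big)_{j\in J_i}\in G_i\right\}.$$
Then $|S|\le m\,q^d\exp(-dq^2D/m+o(d))$.

In a uniformly random graph direction, the $j$th coordinate is the linear function $(t,c)\mapsto\mathrm{Tr}(ty_j^q)+\eta_j\cdot c$, where the $y_j\in\F_{q^2}$ and $\eta_j\in\F_q^{k-2}$ are uniform and independent. For $j\in J_i$, translate this coordinate by $\mathrm N(y_j)-\eta_j\cdot c_i$. Its value at $(t,c_i)$ is then
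$$\mathrm N(y_j)+\mathrm{Tr}(ty_j^q)=\mathrm N(y_j+t)-\mathrm N(t).$$
So for each of the $m$ parameters $(t,c_i)$, the corresponding point of the flat lies in $S$ with probability $1-o(1)$. As $m$ is fixed, a $1-o(1)$ fraction of the graph directions have an $(S,m)$-rich flat. Lemma \ref{lem:rot} completes the proof.
\end{proof}

\section{Binary Furstenberg Bound}\label{sec:binary}

Over $\F_2$ we replace the Moment Bound by an entropy inequality. We write $H$ for Shannon entropy with natural logarithms.

\begin{lem}\label{lem:entropy}
If $q=2$, the density of any family of flats satisfies $\sum_xp(x)\ln\big(2^dp(x)\big)\le d\ln2$.
\end{lem}
\begin{proof}
Let $Y$ be uniform with columns $Y_1,\ldots,Y_k$, and let $Z_t=X_Y+Yt$. For $0\le j\le k$ define
$$\Sigma_j=\sum_{t:\ t_1=\cdots=t_j=0}\big(d\ln2-H(Z_t\mid Y_1,\ldots,Y_j)\big).$$
The sum in the lemma is $\Sigma_0$, and clearly $\Sigma_k\le d\ln2$. If $t'$ differs from $t$ only in coordinate $j$, then $Z_{t'}=Z_t+Y_j$. Hence
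$$H(Z_t\mid Y_{<j})+H(Z_{t'}\mid Y_{<j})\ge H(Z_t,Y_j\mid Y_{<j})=d\ln2+H(Z_t\mid Y_{\le j}).$$
Summing over all $t$ with $t_1=\cdots=t_j=0$ gives $\Sigma_{j-1}\le\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
For the lower bound, define $u(x)$ and $\mu$ as in Section \ref{sec:main}. Apply the inequality $u\ln u\ge(1+\theta)u-e^\theta$ with a value $\theta\ge0$ on $S$ and with the value $0$ elsewhere. Together with Lemma \ref{lem:entropy} and \eqref{eq:rich}, this gives
$$d\ln2\ge\theta m-(e^\theta-1)\mu.$$
Taking $\theta=1+(d\ln2)/m$, we obtain $\mu\ge me^{-\theta}=(m/e)2^{-d/m}$, as required.

For the upper bound, split the $d$ coordinates into $m$ blocks of size at least $\lfloor d/m\rfloor$, and choose distinct points $t^{(1)},\ldots,t^{(m)}\in\F_2^k$. Let $S$ consist of the points $(t^{(i)},z)$ for which $z$ is zero on the $i$th block. Then $|S|\le2m\,2^{(1-1/m)d}$. Given $Y$, let $X_Y$ agree with $Yt^{(i)}$ on the $i$th block, for each $i$. The resulting flat is $(S,m)$-rich. Now apply Lemma \ref{lem:rot} with $\delta=1/4$, noting that $\lceil4n^2\ln2\rceil\le3n^2$ for $n\ge2$.
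\end{proof}

\section{Theorem \ref{thm:ternary} using lattice points in balls}\label{sec:ternary}

If $a,b,c\in\Z^n$ have sum zero, their reductions modulo $3$ form a progression with difference $b-a$. We start from all such triples in a Euclidean ball, and thin them out with a random linear function until about one triple is left for each difference.

We may assume that $n$ is large. Put $R=n^2$ and $\gamma=12^{1/4}$, and let $V$ be the volume of the ball $B_R\subseteq\R^n$ of radius $R$ about the origin. We will use the following standard estimate. Suppose that a convex body $\Omega\subseteq\R^s$ contains the ball of radius $\rho$ about the origin, and that a lattice $\Lambda$ has a fundamental domain inside the ball of radius $\epsilon\rho$. Then every coset of $\Lambda$ has at most $(1+\epsilon)^s\,\vol(\Omega)/\det\Lambda$ points in $\Omega$. If $\epsilon<1$, it has at least $(1-\epsilon)^s\,\vol(\Omega)/\det\Lambda$ such points. In particular $B_R$ contains at most $2V$ integer points.

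For $y\in\F_3^n$ define
$$G_y=\{(a,b)\in\Z^n\times\Z^n:\ a,\ b,\ a+b\in B_R,\quad b-a\equiv y\bmod3\}.$$

\begin{claim}\label{cl:many}
For every $y$ we have $|G_y|\ge V^2\gamma^{-2n}/(4n)$.
\end{claim}
\begin{proof}
Let $\Omega=\{(a,b)\in\R^{2n}:a,\ b,\ a+b\in B_R\}$. For fixed $a\in B_R$, the admissible $b$ form the intersection of two balls of radius $R$ whose centers are at distance at most $R$. This intersection contains two cones of height $R/2$ over a common $(n-1)$-dimensional ball of radius $\sqrt3R/2$. The volumes of the unit balls satisfy $\omega_n\le2\omega_{n-1}$, so
$$\vol(\Omega)\ge V\cdot\frac Rn\,\omega_{n-1}\Big(\frac{\sqrt3R}2\Big)^{n-1}\ge\frac{V^2}{2n}\Big(\frac{\sqrt3}2\Big)^n.$$
The set $G_y$ is the intersection of $\Omega$ with a coset of a lattice that has $[0,1)^n\times[0,3)^n$ as a fundamental domain. Since $\Omega$ contains the ball of radius $R/2$, the estimate above applies with $\epsilon=O(n^{-3/2})$ and gives $|G_y|\ge\vol(\Omega)/(2\cdot3^n)$. Finally, $\gamma^2=2\sqrt3$.
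\end{proof}

Choose a prime $P$ between $V\gamma^{-n}/(4\sqrt n)$ and $V\gamma^{-n}/(2\sqrt n)$. By Claim \ref{cl:many} we have $|G_y|\ge P^2$. Also $P>8R^2$, because $V\ge(2R/\sqrt n)^n$. Call two distinct elements $(a,b)$ and $(a',b')$ of $G_y$ {\em dependent} if $a'-a$ and $b'-b$ are linearly dependent modulo $P$.

\begin{claim}\label{cl:few}
Each element of $G_y$ is dependent with at most $P$ others.
\end{claim}
\begin{proof}
Fix $(a,b)$, let $(a',b')$ be dependent with it, and write $c=-a-b$ and $c'=-a'-b'$. The $2\times2$ minors of the vectors $a'-a$ and $b'-b$ have absolute value at most $8R^2<P$, so they vanish over $\Z$. Hence
$$(a'-a,\ b'-b,\ c'-c)=(\lambda_1v,\ \lambda_2v,\ \lambda_3v),$$
where $v\in\Z^n$ is non-zero and the $\lambda_i$ are integers with $\lambda_1+\lambda_2+\lambda_3=0$, not all zero. Since $|\lambda_i|\le2R$, there are at most $(4R+1)^2$ possible triples $(\lambda_1,\lambda_2,\lambda_3)$. Fix one of them.

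If some $|\lambda_i|\ge2$, put $j=|\lambda_i|$. Otherwise the $\lambda_i$ are $0,1,-1$ in some order. Then $\lambda_1\not\equiv\lambda_2\bmod3$, and the congruence $b'-a'\equiv b-a$ forces $v\in3\Z^n$. In this case put $j=3$ and choose $i$ with $\lambda_i\ne0$.

In both cases the $i$th of the vectors $a',b',c'$ determines $(a',b')$, and it lies in $B_R$ and in a fixed coset of $j\Z^n$ with $j\ge2$. The number of such points is at most $V(1/j+\sqrt n/R)^n\le2V\cdot2^{-n}$. In total there are at most $2(4R+1)^2V2^{-n}$ choices for $(a',b')$. This is less than $P$ because $\gamma<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Choose $\theta\in\F_P^n$ and $u_1,u_2\in\F_P$ uniformly and independently, and let
$$S=\big\{x\bmod3:\ x\in B_R\cap\Z^n,\quad\theta\cdot x\in\{u_1,u_2,-u_1-u_2\}\big\}\subseteq\F_3^n.$$
Then $\E|S|\le6V/P\le24\sqrt n\,\gamma^n$.

Say that $(a,b)\in G_y$ {\em survives} if $\theta\cdot a=u_1$ and $\theta\cdot b=u_2$. In that case $S$ contains the reductions of $a$, $b$ and $-a-b$, which form a progression with difference $y$. A given element survives with probability $P^{-2}$. Two distinct elements of $G_y$ remain distinct modulo $P$. They both survive with probability $P^{-3}$ if they are dependent, and with probability $P^{-4}$ otherwise.

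Let $N_y$ be the number of survivors in $G_y$, and let $\nu=\E N_y=|G_y|/P^2\ge1$. Claim \ref{cl:few} gives $\E N_y^2\le\nu(2+\nu)$. By the Cauchy-Schwarz inequality,
$$\Pr[N_y>0]\ge\frac\nu{2+\nu}\ge\frac13.$$
It follows that, with probability at least $1/5$, we have $N_y>0$ for at least a sixth of all $y$. With probability at least $5/6$ we have $|S|\le144\sqrt n\,\gamma^n$. Some choice of $\theta,u_1,u_2$ has both properties. The corresponding set $S$ contains lines in at least a seventh of the directions, and Lemma \ref{lem:rot} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lines}}\label{sec:lines}

The upper bound is \eqref{eq:embed}. For the lower bound let $S$ be $(k,m)$-Furstenberg. For each direction $U$, fix a set $S_U$ of $m$ points of $S$ lying on a translate of $U$.

Choose a surjective linear map $\pi:\F_q^n\to\F_q^{d+1}$ and a one-dimensional subspace $\ell\subseteq\F_q^{d+1}$, uniformly and independently. Then $U=\pi^{-1}(\ell)$ has dimension $k$, and $\pi(S_U)$ lies on a translate of $\ell$. Conditioned on $U$, the kernel of $\pi$ is a uniformly random hyperplane of $U$. So two distinct points of $S_U$ have the same image with probability less than $1/q$, and the expected number of ordered pairs with the same image is at most $m(m-1)/q\le m$.

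With probability at least $1/2$ there are at most $2m$ such pairs. In that case the Cauchy-Schwarz inequality gives $|\pi(S_U)|\ge m^2/(m+2m)=m/3$. Hence for some $\pi$ there are $(\pi(S),\lceil m/3\rceil)$-rich lines in at least half of the directions. Since $|\pi(S)|\le|S|$, the theorem follows from Lemma \ref{lem:rot}. \qed

\end{document}
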